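\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\1}{\mathbb{I}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\nn}[1]{[\![#1]\!]}

\title{The entanglement entropy of free fermions after local measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

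\begin{document}
\maketitle

\begin{abstract}
Weinstein, Sajith, Altman and Garratt, and Yang, Mao and Jian, predicted that measuring the transverse spins of the critical Ising chain, with outcomes drawn by the Born rule, does not change the coefficient of the logarithm in the entanglement entropy. We prove this for every measurement short of the complete projective one. The result holds for all R\'enyi entropies and extends to translation-invariant free fermions on $\Z^d$, including Fermi seas in any dimension. The argument uses a linear stochastic equation that transports the commutator of the covariance operator with the indicator of a region.
\end{abstract}

\section{Introduction}

Let $\omega$ be a pure state of fermions on $\Z^d$, and let $S(A)$ be the entanglement entropy of a finite set $A$. Select each site independently with probability $p<1$ and measure the occupation numbers of the selected sites. This produces a random state, with entropy $S^{\mathrm m}(A)$. How much of the entanglement survives? If $\omega$ is a product of Bell pairs, for example, a pair stays entangled only when neither of its sites is selected, so that $\E S^{\mathrm m}(A)=(1-p)^2S(A)$.

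Critical ground states are expected to behave differently. For the critical Ising chain, which is a free-fermion system, the entropy of an interval of length $L$ grows as $\frac c3\log L$, where $c=\frac12$ is the central charge. Weinstein, Sajith, Altman and Garratt \cite{WSAG} predicted that the mean entropy after the measurement grows with the {\it same} coefficient, even for large $p$. Yang, Mao and Jian \cite{YMJ} made the same prediction for weak measurements of all the sites, at any strength. Both papers rely on replica field theory and on simulations. Both also find that the coefficient does change if the outcomes are prescribed instead of being sampled by the Born rule. To our knowledge, the prediction has not been proved for any nonzero density or strength.

Our main result, Theorem \ref{thm:main}, proves it for the infinite chain and for all densities and strengths with $p<1$. The theorem applies to every translation-invariant pure quasi-free state on $\Z^d$. In particular, measurements preserve the leading term, of order $L^{d-1}\log L$, in the entropy of a Fermi sea.

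Related questions have been treated by other means. The study of extensive measurements on critical states goes back to Garratt, Weinstein and Altman \cite{GWA}; see \cite{KMV,KPLV} for recent field-theoretic and numerical work. Sang, Hsieh and Zou \cite{SHZ} found numerically that an error-correcting code built from the Ising chain tolerates the corresponding noise up to $p=1$. In the number-conserving case the measurement amounts to conditioning a determinantal point process. Conditional kernels and their martingale property were studied by Bufetov, Qiu and Shamov \cite{BQS}, and conditioning on randomly incomplete configurations by Claeys and Glesner \cite{CG}.

We now describe the argument informally. A quasi-free state is determined by its covariance operator $\G$, and the entanglement of $A$ is determined by the singular values of $X=[\1_A,\G]$. The first step is Proposition \ref{prop:general}, which needs no translation invariance. It bounds the change of any smooth statistic of the entanglement spectrum in terms of one number, the mean decrease of the squared Hilbert--Schmidt norm of $X$ under projective measurements.

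To estimate this number we measure the sites at independent exponential times. Let $q_z$ be the part of the squared norm of $X$ carried by the site $z$, and let $v_z$ be the variance of the observable measured at $z$. By the Born rule the terms linear in $q_z$ cancel, and measuring $z$ costs on average at most a multiple of
$$
q_z\cdot\frac{q_z}{v_z}.
$$
The second factor is small for a typical site far from the boundary of $A$. So a loss of leading order can occur only if earlier measurements have concentrated $X$ on a sparse set of sites, as in a product of long Bell pairs.

The main work is to exclude such concentration. We factorize $X_s=Y_sSY_s^T$, where $Y_s$ solves a linear stochastic equation. The coefficients of this equation are unbounded, but they satisfy an exact It\^o isometry. As a result the expansion of $Y_s$ in iterated stochastic integrals converges at every finite time. Each term of the expansion is close to a process with a deterministic envelope, and such a process cannot concentrate on a sparse random set.

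Section 2 contains the definitions and the statements, and Section 3 the proofs. Appendix \ref{app} gives a bound on the entropies of the unmeasured state, which is needed only for the corollaries.

\section{Formulation of the main results}

\subsection{Quasi-free states, covariance operators, entropies}

Let $\gamma_{x,1},\gamma_{x,2}$, $x\in\Z^d$, be Majorana operators, that is, self-adjoint operators with $\gamma_j\gamma_k+\gamma_k\gamma_j=2\delta_{jk}$. The observables
$$
O_x=i\gamma_{x,1}\gamma_{x,2}
$$
commute and satisfy $O_x^2=1$. The occupation number of $x$ is $(1+O_x)/2$.

A state $\omega$ is {\it quasi-free} if its odd moments vanish and its even moments are given by Wick's formula. It is then determined by the {\it covariance operator}
$$
\G_{jk}=\omega(i\gamma_j\gamma_k)\quad(j\ne k),\qquad \G_{jj}=0,
$$
a real antisymmetric contraction on $\ell^2(\Z^d;\R^2)$. The state is pure if and only if $\G^2=-1$, see \cite{Ar}. We then call $\G$ pure as well.

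We write $\G(y,x)$ for the $2\times2$ blocks of $\G$, and $\G_A$ for the compression of $\G$ to a set $A$. The Hilbert--Schmidt norm is denoted by $|\cdot|$ for blocks and by $\|\cdot\|$ for operators. The trace norm is $\|\cdot\|_1$ and the operator norm is $\|\cdot\|_{op}$. Distances in $\Z^d$ are taken in the maximum norm, and $\partial A$ is the set of nearest-neighbour edges between $A$ and $A^c$.

By a {\it test function} we mean a continuous even function $f:[-1,1]\to\R$ with $f(\pm1)=0$. For a finite nonempty set $A$ put
$$
\Phi_f(\G)=\Tr f(i\G_A).
$$
The R\'enyi entropy of order $\alpha>0$ of the restriction of $\omega$ to $A$ is
$$
S_\alpha(A)=\tfrac12\Phi_{h_\alpha}(\G),\qquad
h_\alpha(\nu)=\frac1{1-\alpha}\log\Big(\Big(\frac{1+\nu}2\Big)^\alpha+\Big(\frac{1-\nu}2\Big)^\alpha\Big),
$$
see e.g. \cite{JK}. The von Neumann entropy $S_1$ is the limit $\alpha\to1$.

We shall also use the concave test functions
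$$
w_a(\nu)=(1-\nu^2)^a,\qquad 0<a\le1.
$$
For $a<1$ the ratio $h_a/w_a$ is bounded above and below by positive constants. For $a<\min(\alpha,1)$ the ratio $h_\alpha/w_a$ tends to zero at $\pm1$.

Suppose $\G$ is pure and set $N=\1_{A^c}\G\1_A$. Then $1+\G_A^2=N^TN$ and $1+\G_{A^c}^2=NN^T$. Hence for every test function
\begin{equation}\label{sides}
\Phi_f(\G)=\Tr f(i\G_{A^c}).
\end{equation}
The commutator $X=[\1_A,\G]$ is symmetric, has finite rank, and satisfies
\begin{equation}\label{Xnorms}
\|X\|_{op}\le1,\qquad \|X\|^2=2\Phi_{w_1}(\G)\le4|A|,\qquad \|X\|_1=2\Phi_{w_{1/2}}(\G).
\end{equation}

\subsection{Definition of the post-measurement state}

The measurement of $O_x$ with {\it strength} $\lambda_x\in[0,1]$ has outcomes $\eps=\pm1$ and Kraus operators
$$
M_x^\eps=\Big(\frac{1+\eps\lambda_xO_x}2\Big)^{1/2}.
$$
For $\lambda_x=1$ it is projective, and for $\lambda_x=0$ it does nothing.

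\smallskip
{\bf Assumption 1.} The strengths $\lambda_x$ are independent and identically distributed, and $p:=\E\lambda_x<1$.
\smallskip

The {\it projective model} of \cite{WSAG} is the case $\lambda_x\in\{0,1\}$. The weak measurements of \cite{YMJ} are the case of a constant $\lambda_x<1$, up to a change of parameter.

Given the strengths and a finite set $\La$, the outcomes $(\eps_x)_{x\in\La}$ occur with the Born probability $\omega(M^2)$, where $M=\prod_{x\in\La}M_x^{\eps_x}$. The resulting state is $\omega(M\,\cdot\,M)/\omega(M^2)$. If $\omega$ is pure and quasi-free, then so is this state \cite{Br}. We denote its covariance operator by $\G^\La$.

The Born laws for different $\La$ are consistent, so all the outcomes can be defined on one probability space. Measurements outside $A$ do not change the mean of an observable in $A$. Therefore $(\G^\La_A)_{\La\supset A}$ is a bounded martingale. It converges almost surely along any increasing exhaustion of $\Z^d$, and the limit does not depend on the exhaustion.

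\begin{defi}
The {\it post-measurement state} is the quasi-free state whose covariance operator is the entrywise limit $\G^{\mathrm m}=\lim_\La\G^\La$. Its entropies are denoted by $S^{\mathrm m}_\alpha(A)$.
\end{defi}

\subsection{The entanglement spectrum of a measured quasi-free state}

Let $\G^{(p)}$ stand for $\G^{\mathrm m}$ in the projective model with density $p$, and define the {\it loss}
$$
D_p(A)=\Phi_{w_1}(\G)-\E\,\Phi_{w_1}(\G^{(p)}).
$$

\begin{prop}\label{prop:general}
Let $\G$ be pure, let Assumption 1 hold, and let $f$ be a test function.
\begin{enumerate}
\item If $f$ is concave, then $\E\,\Phi_f(\G^{\mathrm m})\le\Phi_f(\G)$. In particular, $D_p(A)\ge0$.
\item If $f\in C^2[-1,1]$, then
$$
\E\,\big|\Phi_f(\G^{\mathrm m})-\Phi_f(\G)\big|\le\tfrac12\|f''\|_\infty D_p(A)+\|f'\|_\infty\sqrt{2D_p(A)}.
$$
\end{enumerate}
\end{prop}

Item 1 is a quasi-free form of the monotonicity of entanglement under local operations \cite{Vi}. The proposition is proved in Section \ref{sec:general}.

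\subsection{Entropies of a measured translation-invariant state}

{\bf Assumption 2.} The operator $\G$ is pure and commutes with the translations of $\Z^d$.

\begin{theo}\label{thm:main}
Let Assumptions 1 and 2 hold, and let $\delta>0$.
\begin{enumerate}
\item There is $C=C(\G,p,\delta)$ such that for every finite $A\subset\Z^d$
$$
D_p(A)\le\delta\,\big\|[\1_A,\G]\big\|_1+C|\partial A|.
$$
\item Let $\alpha>0$ and $0<a\le\frac12$, with $a<\alpha$. There is $C=C(\G,p,\delta,\alpha,a)$ such that for every finite $A\subset\Z^d$
$$
\E\,\big|S_\alpha^{\mathrm m}(A)-S_\alpha(A)\big|\le\delta\,S_a(A)+C|\partial A|.
$$
\end{enumerate}
\end{theo}

The theorem requires no regularity of $\G$. To obtain asymptotics for the cubes $A_L=\{1,\dots,L\}^d$, write
$$
\G(y,x)=(2\pi)^{-d}\int_{\T^d}e^{ik\cdot(y-x)}\hat\G(k)\,dk.
$$

{\bf Assumption 3.} There is a nonempty closed set $\Sigma\subset\T^d$ which, for every $j\ge0$, can be covered by $C2^{j(d-1)}$ cubes of side $2^{-j}$. Outside $\Sigma$ the symbol $\hat\G$ is smooth, and $|\partial^\beta\hat\G(k)|\le C_\beta\dist(k,\Sigma)^{-|\beta|}$ for all multi-indices $\beta$.
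\smallskip

Under Assumptions 2 and 3 we have $S_a(A_L)=O(L^{d-1}\log L)$ for all $a\in(0,\frac12]$, see Lemma \ref{lem:schatten}. Since $|\partial A_L|=2dL^{d-1}$ and $\delta$ is arbitrary, the theorem gives the following.

\begin{cor}\label{cor:cubes}
Under Assumptions 1--3, for every $\alpha>0$, as $L\to\infty$,
$$
\E\,\big|S_\alpha^{\mathrm m}(A_L)-S_\alpha(A_L)\big|=o(L^{d-1}\log L),\qquad D_p(A_L)=o(L^{d-1}\log L).
$$
\end{cor}

The Jordan--Wigner transformation turns the ground states of the critical transverse-field Ising chain and of the gapless XX chain into states satisfying Assumptions 2 and 3, with $\Sigma$ finite. It identifies $O_x$, up to sign, with the spin component along the field, and it preserves the entropies of intervals. Before the measurement, $S_1(A_L)=(\frac c3+o(1))\log L$, with $c=1$ for the XX chain \cite{JK} and $c=\frac12$ for the Ising chain \cite{IJ}. We thus obtain the prediction of \cite{WSAG,YMJ}.

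\begin{cor}\label{cor:ising}
For the critical Ising chain and the gapless XX chain, under Assumption 1,
$$
\frac{S_1^{\mathrm m}(A_L)}{\log L}\to\frac c3\quad\text{in } L^1(\Pb)\text{ as }L\to\infty,
$$
where $c=\frac12$ and $c=1$ respectively.
\end{cor}

Next, consider a Fermi sea $\Omega\subset\T^d$ with nonempty piecewise smooth boundary. It satisfies Assumptions 2 and 3 with $\Sigma=\partial\Omega\cup(-\partial\Omega)$. Its entropies and its particle number variance are at least of order $L^{d-1}\log L$, see \cite{Wo,GK}. So Corollary \ref{cor:cubes} says that their leading terms are preserved.

This has a purely probabilistic reading. The occupied sites form the determinantal process whose kernel is the projection with symbol $\1_\Omega$. If $\#_A$ is the number of particles in $A$, then $\Phi_{w_1}(\G)=8\Var\#_A$, and the same identity holds for the conditional law. The law of total variance yields the last corollary.

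\begin{cor}
Observe this determinantal process on an independent Bernoulli set of density $p<1$, and let $\mathcal F$ be the $\sigma$-algebra generated by the set and the observations. Then
$$
\Var\big(\E[\#_{A_L}\mid\mathcal F]\big)=o(L^{d-1}\log L).
$$
\end{cor}

\begin{rem}
The range $p<1$ is optimal, since for $p=1$ the post-measurement state is a product state. Translation invariance cannot be dropped: take Bell pairs joining $x$ to $1-x$ on $\Z$ and $A=A_L$. The fits in \cite{WSAG,YMJ} suggest that the error $o(\log L)$ in the entropy of Corollary \ref{cor:ising} is in fact bounded. We do not prove this.
\end{rem}

\section{Proofs of the main results}

\subsection{Proof of Proposition \ref{prop:general}}\label{sec:general}

{\it One measurement.} Let $\G$ be pure and fix a site $z$. With respect to the splitting $\Z^d=\{z\}\cup\{z\}^c$ write
\begin{equation}\label{blocks}
\G=\begin{pmatrix}mJ&-B^T\\ B&H\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad m=m_z=\omega(O_z).
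\end{equation}
Purity gives
\begin{equation}\label{BB}
B^TB=v\cdot\mathrm{Id},\qquad v=v_z:=1-m_z^2.
\end{equation}

Consider any measurement at $z$ with Kraus operators $(c_j(1+\mu_jO_z))^{1/2}$, where $c_j\ge0$, $|\mu_j|\le1$, $\sum c_j=1$ and $\sum c_j\mu_j=0$. The outcome $j$ has probability $c_j(1+\mu_jm)$ and leaves a pure quasi-free state, with covariance operator $\G'$. For indices $k,l$ away from $z$, Wick's formula reads $\omega(i\gamma_k\gamma_lO_z)=(mH-BJB^T)_{kl}$. Hence the block $H$ is replaced by
\begin{equation}\label{update}
H'=H-\frac{\mu_j}{1+\mu_jm}\,BJB^T.
\end{equation}

Let $A_z$ be that one of the sets $A,A^c$ which does not contain $z$, and put $\Delta=\G'_{A_z}-\G_{A_z}$. By \eqref{update}, $\Delta$ has mean zero and rank at most $2$. By \eqref{sides}, both $\Phi_f(\G)$ and $\Phi_f(\G')$ can be computed on $A_z$.

If $A_z$ is infinite, we can still work in finite dimension. Indeed, $\G_{A_z}$ has finite spectrum. So the ranges of $1+\G_{A_z}^2$ and $\1_{A_z}B$ generate a finite-dimensional invariant subspace, and its orthogonal complement contributes to neither trace.

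Set $\xi_f=\Phi_f(\G')-\Phi_f(\G)$. The trace of a concave function is concave on Hermitian matrices. Using this fact and then expanding the square, we get
\begin{equation}\label{onestep}
\E\,\xi_f\le0\quad\text{for concave }f,\qquad \E\,\xi_{w_1}=-\E\|\Delta\|^2.
\end{equation}
For $f\in C^2$ the two functions $\frac12\|f''\|_\infty w_1\pm f$ are concave. Together with the Lipschitz bound for traces, this gives
\begin{equation}\label{onestep2}
|\E\,\xi_f|\le\tfrac12\|f''\|_\infty\E\|\Delta\|^2,\qquad
|\xi_f|\le\|f'\|_\infty\|\Delta\|_1\le\sqrt2\,\|f'\|_\infty\|\Delta\|.
\end{equation}

{\it Finitely many measurements.} Reveal the strengths, and then measure the sites of $\La$ one after another. By \eqref{onestep}, $\E\,\Phi_f(\G^\La)\le\Phi_f(\G)$ for concave $f$. Also, the sum of $\E\|\Delta\|^2$ over all the steps equals
$$
D^\La:=\Phi_{w_1}(\G)-\E\,\Phi_{w_1}(\G^\La).
$$
Split $\Phi_f(\G^\La)-\Phi_f(\G)$ into its predictable part and a martingale. By \eqref{onestep2}, the first has $L^1$-norm at most $\frac12\|f''\|_\infty D^\La$, and the second has variance at most $2\|f'\|_\infty^2D^\La$.

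{\it Comparison with the projective model.} We use the reversal of a weak measurement, cf. \cite{KU}. After the outcome $\eps$ at a site $z$ of strength $\lambda$, perform a second measurement at $z$, with Kraus operators
$$
R_0=\Big(\frac{1-\eps\lambda O_z}{1+\lambda}\Big)^{1/2},\qquad R_1=\Big(\frac{\lambda(1+\eps O_z)}{1+\lambda}\Big)^{1/2}.
$$
It is of the type considered above, and
$$
(R_0M_z^\eps)^2=\frac{1-\lambda}2,\qquad (R_1M_z^\eps)^2=\lambda\,\frac{1+\eps O_z}2.
$$
Thus the two measurements together leave the state intact with probability $1-\lambda$, and otherwise measure $O_z$ projectively. Doing this at every site of $\La$ produces the projective model with density $p$.

By \eqref{onestep}, the additional measurements can only decrease $\E\,\Phi_{w_1}$. So $D^\La$ is at most its value in the projective model. Letting $\La\uparrow\Z^d$ and using bounded convergence, we obtain both items. \qed

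\subsection{Proof of Theorem \ref{thm:main}}

{\it Item 1 implies item 2.} Write $h_\alpha=f+g$, where $f$ is a smooth test function and $|g|\le\delta w_a$. Proposition \ref{prop:general}(1), applied to $w_a$, gives
$$
\E|\Phi_g(\G^{\mathrm m})-\Phi_g(\G)|\le2\delta\,\Phi_{w_a}(\G).
$$
By Proposition \ref{prop:general}(2), the corresponding quantity for $f$ is at most $C_f(D_p(A)+1)$. Apply item 1 with $\delta/C_f$ in place of $\delta$. It remains to note that $|\partial A|\ge1$, that $\|[\1_A,\G]\|_1\le2\Phi_{w_a}(\G)$, and that $\Phi_{w_a}(\G)\le C_aS_a(A)$.

\smallskip
{\it Measuring in continuous time.} We turn to item 1 and reveal the sites gradually, as in the localization schemes of \cite{CE}. Let $(\eps_x)$ be the outcomes of the projective measurement of all the $O_x$. Independently, let $(\tau_x)$ be i.i.d.\ exponential times of mean one. Put $t=-\log(1-p)<\infty$.

From now on $\La$ runs through the cubes $[-n,n]^d$, and limits in $\La$ are taken as $n\to\infty$. Let $\G^\La_s$ be the covariance operator after the measurement of the sites $x\in\La$ with $\tau_x\le s$, and let $\G_s=\lim_\La\G_s^\La$. Then $\G_t$ has the law of $\G^{(p)}$. The law of each $\G_s$ is translation invariant, because the limit does not depend on the exhaustion.

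For fixed $\La$ we have a jump process. Each site $z\in\La$ not yet measured is measured at rate one, and the outcome is $\eps$ with probability $(1+\eps m_z)/2$. In the notation \eqref{blocks}, the operator then jumps to
\begin{equation}\label{jump}
\G'=\eps J\oplus H',\qquad H'=H-\frac{BJB^T}{m+\eps}.
\end{equation}
If $v=0$, then $B=0$ and nothing changes. If $v>0$, averaging over the outcome gives
\begin{equation}\label{born}
\E\frac1{m+\eps}=0,\qquad \E\frac1{|m+\eps|}=1,\qquad \E\frac1{(m+\eps)^2}=\frac1v.
\end{equation}

Besides $v_z$ and $X=[\1_A,\G]$, we associate with a covariance operator the numbers
$$
q_z=\sum_{y\in A_z}|\G(y,z)|^2=\|\1_{\{z\}}X\|^2,\qquad r_z(R)=\sum_{|y-z|>R}|\G(y,z)|^2.
$$
By \eqref{BB}, both are at most $2v_z$. For $\G_s^\La$ and $\G_s$ these objects carry the corresponding labels $s$ and $\La$.

\begin{lem}\label{lem:pure}
For every $s$, almost surely each column of $\G_s^\La$ converges in $\ell^2$ to the corresponding column of $\G_s$. In particular, $r^\La_{z,s}(R)\to r_{z,s}(R)$ and $\|X_s^\La-X_s\|\to0$.
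\end{lem}

{\it Proof.} We have entrywise convergence, and $\sum_y|\G_s^\La(y,z)|^2=2$. So it suffices to show that the defect
$$
e_z=2-\sum_y|\G_s(y,z)|^2\ge0
$$
vanishes. Take $A=A_L$. Then $\sum_{z\in A}e_z\le\Phi_{w_1}(\G_s)$. Translation invariance and Proposition \ref{prop:general}(1) give
$$
L^d\,\E e_0\le\Phi_{w_1}(\G)=\sum_{z\in A}\sum_{y\notin A}|\G(y,z)|^2=o(L^d).
$$
Hence $\E e_0=0$. \qed

\smallskip
By \eqref{onestep}, \eqref{jump} and \eqref{born}, measuring $z$ decreases the mean of $\Phi_{w_1}$ by
$$
\frac{\|\1_{A_z}BJB^T\1_{A_z}\|^2}{v_z}\le\frac{q_z^2}{v_z},
$$
where $0/0=0$. We integrate this in time and pass to the limit in $\La$. The passage is justified because $q_z^2/v_z\le2q_z$, the sequences $(q^\La_{z,s})_z$ converge in $\ell^1$ by Lemma \ref{lem:pure}, and their sums are at most $4|A|$. We obtain
\begin{equation}\label{loss}
D_p(A)\le\E\int_0^t\sum_z\frac{q_{z,s}^2}{v_{z,s}}\,ds.
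\end{equation}

The key estimate says that $X_s$ does not concentrate on sparse sets. Here and below $C_t$ denotes constants that depend only on $t$.

\begin{prop}\label{prop:key}
For every $\delta>0$ there is $K=K(\G,t,\delta)$ with the following property. Let $A$ be finite, and let $F_s\subset\Z^d$, $0\le s\le t$, be any jointly measurable family of random sets. Put $\theta=\sup_z\int_0^t\Pb(z\in F_s)\,ds$. Then
$$
\E\int_0^t\|\1_{F_s}X_s\|^2\,ds\le C_t\big(\delta+\sqrt{K\theta}\,\big)\|X_0\|_1.
$$
\end{prop}

We postpone its proof to Section \ref{sec:key} and apply it to the sets
$$
F_s=\{z:\ r_{z,s}(R)>\delta\,v_{z,s}\}.
$$
A site with $v_{z,s}=0$ never belongs to $F_s$, and $r_{z,s}(R)\to0$ as $R\to\infty$. By translation invariance and dominated convergence, $\theta\to0$ as $R\to\infty$. Fix $R=R(\G,t,\delta)$ with $K\theta\le\delta^2$, and split the sum in \eqref{loss} into three parts.

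\begin{itemize}
\item There are at most $(2R+1)^d|\partial A|$ sites $z$ with $\dist(z,A_z)\le R$. Each contributes at most $4$.
\item Any other site has $q_{z,s}\le r_{z,s}(R)$. If it lies outside $F_s$, it contributes at most $\delta q_{z,s}$.
\item A site in $F_s$ contributes at most $2q_{z,s}$.
\end{itemize}
By Proposition \ref{prop:general}(1), Lemma \ref{lem:pure} and \eqref{Xnorms}, we have $\E\sum_zq_{z,s}=\E\|X_s\|^2\le\|X_0\|^2\le\|X_0\|_1$. Therefore
$$
D_p(A)\le4t(2R+1)^d|\partial A|+(t+4C_t)\,\delta\,\|X_0\|_1.
$$
Since $\delta$ is arbitrary, item 1 follows. \qed

\subsection{Proof of Proposition \ref{prop:key}}\label{sec:key}

{\it Step 1. Factorization of the commutator.} For the jump \eqref{jump} define
$$
T=\begin{pmatrix}0&0\\ \dfrac{BJ}{m+\eps}&1\end{pmatrix},\qquad \widetilde\G=\G+(\eps J\oplus0).
$$
Since $J^2=-1$, we have $T\widetilde\G=0\oplus H'$. Transposing gives $\widetilde\G T^T=0\oplus H'$. The operator $\1_A$ commutes with $\eps J\oplus0$, so
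\begin{equation}\label{transport}
T[\1_A,\G]T^T=T\1_A(0\oplus H')-(0\oplus H')\1_AT^T=[\1_A,\G'].
\end{equation}

By the spectral theorem, $X_0=Y_0SY_0^T$, where $S$ is a diagonal $k\times k$ matrix of signs and $Y_0:\R^k\to\ell^2(\Z^d;\R^2)$ satisfies $\|Y_0\|^2=\|X_0\|_1$. Let $Y_s^\La$ start from $Y_0$ and be multiplied on the left by $T$ at each measurement. Then \eqref{transport} gives
\begin{equation}\label{factor}
X_s^\La=Y_s^\La S\,(Y_s^\La)^T.
\end{equation}

{\it Step 2. The linear equation.} Fix $\La$ and omit it from the notation. We consider processes $Z_s$ whose values are Hilbert--Schmidt operators from $\R^k$ to $\ell^2(\Z^d;\R^2)$, with $2\times k$ blocks $Z_s(y)$. Call $Z$ {\it adapted} if $Z_s$ is a function of the ordered list of sites measured up to time $s$ and of their outcomes. An adapted process takes finitely many values, so all the expectations below are finite.

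Let $P_s$ be the projection onto the sites not measured by time $s$. For $z\in\La$ set
$$
\ell_z(y)=\frac{\G(y,z)J}{m_z+\eps_z}\quad(y\neq z),\qquad\ell_z(z)=0,
$$
where $\G$ and $m_z$ are taken just before $\tau_z$. For an adapted $Z$ define
$$
(\I Z)_s=P_sN_s,\qquad N_s(y)=\sum_{z\in\La:\ \tau_z\le s}\ell_z(y)\,Z_{\tau_z-}(z).
$$
The definition of $T$ means that
$$
Y=Z^0+\I Y,\qquad Z^0_s=P_sY_0.
$$

By \eqref{born}, the jumps of $N$ have conditional mean zero. By \eqref{BB} and \eqref{born}, the jump caused by $z$ has conditional second moment $|Z_{\tau_z-}(z)|^2$ if $v_z>0$, and it vanishes if $v_z=0$. Thus $N$ is a martingale, and for every stopping time $\zeta$
\begin{equation}\label{ito}
\E\|N_{s\wedge\zeta}\|^2\le\E\int_0^{s\wedge\zeta}\|Z_u\|^2\,du.
\end{equation}

The process $\I^nZ$ vanishes before the $n$-th measurement, so $\I$ is nilpotent. Iterating the equation for $Y$ and the bound \eqref{ito}, we find
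\begin{equation}\label{dyson}
Y=\sum_{n\ge0}\I^nZ^0,\qquad \E\int_0^t\|(\I^nZ^0)_s\|^2\,ds\le\frac{t^{n+1}}{(n+1)!}\,\|Y_0\|^2.
\end{equation}
In particular, $\E\int_0^t\|Y_s\|^2ds\le C_t\|Y_0\|^2$, uniformly in $\La$.

\smallskip
{\it Step 3. A seminorm.} Outcomes whose probability tends to zero as $\La$ grows may contribute to second moments, although they do not affect the limit. We therefore truncate. For a family of processes $Z=(Z^\La)$, adapted or not, and for $M>0$, put
$$
\nn Z_M^2=\limsup_\La\,\E\min\Big(\int_0^t\|Z_s^\La\|^2ds,\,M\Big),\qquad \nn Z=\sup_M\,\nn Z_M.
$$
Both quantities satisfy the triangle inequality. For adapted $Z$ we have
\begin{equation}\label{lenglart}
\nn{\I Z}\le\sqrt{t+1}\;\nn Z.
\end{equation}
This is Lenglart's argument \cite{Le}. Let $V_s=\int_0^s\|Z_u\|^2du$, and let $\zeta$ be the first time at which $V_s=M$. By \eqref{ito},
$$
\E\min\Big(\int_0^t\|(\I Z)_s\|^2ds,M\Big)\le t\,\E\min(V_t,M)+M\,\Pb(V_t\ge M).
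$$
The right-hand side is at most $(t+1)\E\min(V_t,M)$.

\smallskip
{\it Step 4. Approximation by processes with an envelope.} Call an adapted family $G=(G^\La)$ {\it $K$-tame} if there is a deterministic function $b$ on $\Z^d$ such that
$$
|G_s^\La(y)|^2\le b(y)\quad\text{for all }\La,\ s\le t,\ y,\qquad\qquad\sum_yb(y)\le K\|Y_0\|^2.
$$
For instance, $Z^0$ is $1$-tame.

\begin{lem}\label{lem:tame}
For all $K,\delta>0$ there is $K'=K'(\G,t,K,\delta)$ such that for every $K$-tame $G$ there is a $K'$-tame $G'$ with $\nn{\I G-G'}\le\delta\|Y_0\|$.
\end{lem}

{\it Proof.} By dominated convergence we can choose first $\kappa>0$ and then $R$ so that
\begin{equation}\label{choice}
tK\int_0^t\Pb(0<v_{0,s}\le\kappa)\,ds\le\frac{\delta^2}4,\qquad
\frac{tK}\kappa\int_0^t\E\,r_{0,s}(R)\,ds\le\frac{\delta^2}4.
\end{equation}
Take $\kappa'\in(0,\kappa)$. Split $\I=\I_1+\I_2+\I_3+\I_4$ by keeping in $\I_j$ only the coefficients $\ell_z(y)$ that satisfy the $j$-th of the following conditions:
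$$
v_z\ge\kappa,\ |y-z|\le R;\qquad v_z\ge\kappa,\ |y-z|>R;\qquad\kappa'\le v_z<\kappa;\qquad v_z<\kappa'.
$$
Here $v_z$ is computed for $\G^\La$ just before $\tau_z$. The conditions do not involve the outcome at $z$, so each of the four sums is again a martingale, multiplied by $P_s$. We set $G'=\I_1G$, which does not depend on $\kappa'$.

{\it Term $\I_1G$.} We have $|m_z+\eps_z|\ge v_z/2$ and $\|\G(y,z)\|_{op}\le\sqrt{v_z}$ for $y\ne z$. So the coefficients of $\I_1$ have norm at most $2/\sqrt\kappa$, and
$$
|G'_s(y)|^2\le\frac4\kappa\,(2R+1)^d\sum_{|z-y|\le R}b(z).
$$
Thus $G'$ is $K'$-tame with $K'=4(2R+1)^{2d}K/\kappa$.

{\it Terms $\I_2G$ and $\I_3G$.} As in \eqref{ito}, for $s\le t$,
\begin{align*}
\E\|(\I_2G)_s\|^2&\le\frac1\kappa\sum_zb(z)\int_0^t\E\,r^\La_{z,u}(R)\,du,\\
\E\|(\I_3G)_s\|^2&\le\sum_zb(z)\int_0^t\Pb(\kappa'\le v^\La_{z,u}<\kappa)\,du.
\end{align*}
The integrands are bounded and $b$ is summable, so we may take the upper limit in $\La$ term by term. By Lemma \ref{lem:pure} and translation invariance, $\E\,r^\La_{z,u}(R)\to\E\,r_{0,u}(R)$. Since $v^\La_{z,u}\to v_{z,u}$ almost surely, the upper limit of the probability is at most $\Pb(0<v_{0,u}\le\kappa)$. Now \eqref{choice} gives
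$$
\nn{\I_2G}+\nn{\I_3G}\le\delta\|Y_0\|\qquad\text{for every }\kappa'.
$$

{\it Term $\I_4G$.} Fix $M$ and a finite set $W\subset\Z^d$. Write $\I_4G=Z'+Z''$, where $Z'$ collects the jumps caused by sites $z\in W$. As before,
$$
\nn{Z''}^2\le t^2\sum_{z\notin W}b(z).
$$
For $Z'$ we use the first moment. By \eqref{BB} and the middle identity in \eqref{born}, the jump caused by $z$ has expected norm at most $\sqrt{\kappa'b(z)}$. Since $\min(tu^2,M)\le\sqrt{Mt}\,u$ for $u\geq0$, we get
$$
\nn{Z'}_M^2\le\sqrt{Mt}\,\sum_{z\in W}\sqrt{\kappa'b(z)}.
$$
Choosing $W$ large and then $\kappa'$ small, we see that $\nn{\I_4G}_M\to0$ as $\kappa'\to0$.

The family $\I G-G'$ does not depend on $\kappa'$. Hence $\nn{\I G-G'}_M\le\delta\|Y_0\|$ for every $M$. \qed

\smallskip
We claim that for all $n$ and $\delta$ there is a $K$-tame $G$ with $\nn{\I^nZ^0-G}\le\delta\|Y_0\|$, where $K$ depends only on $\G,t,n,\delta$. This is clear for $n=0$. The induction step follows from \eqref{lenglart}, Lemma \ref{lem:tame} and the identity
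$$
\I^{n+1}Z^0-G'=\I(\I^nZ^0-G)+(\I G-G').
$$

A sum of $n$ families, each $K$-tame, is $n^2K$-tame. The tail of the series \eqref{dyson} is small uniformly in $\La$ and $Y_0$, relative to $\|Y_0\|$. So for every $\delta>0$ there are $K=K(\G,t,\delta)$ and a $K$-tame $G$ with
$$
\nn{Y-G}\le\delta\|Y_0\|.
$$

{\it Step 5. Conclusion.} The envelope $b$ of $G$ is deterministic. Therefore, however the sets $F_s$ depend on the measurements,
$$
\E\int_0^t\|\1_{F_s}G^\La_s\|^2ds\le\sum_yb(y)\int_0^t\Pb(y\in F_s)\,ds\le K\theta\|Y_0\|^2.
$$
It follows that
\begin{equation}\label{FY}
\nn{\1_FY}\le\big(\delta+\sqrt{K\theta}\,\big)\|Y_0\|.
\end{equation}

By \eqref{Xnorms} and \eqref{factor},
$$
\|\1_{F_s}X_s^\La\|^2\le\|\1_{F_s}X_s^\La\|_{op}\,\|\1_{F_s}X_s^\La\|_1\le\|\1_{F_s}Y_s^\La\|\,\|Y_s^\La\|.
$$
The left-hand side is also at most $4|A|$. Put $U=\int_0^t\|\1_{F_s}Y^\La_s\|^2ds$ and $V=\int_0^t\|Y^\La_s\|^2ds$, so that $U\le V$. We use the first bound on the event $V\le M$ and the second on its complement. The Cauchy--Schwarz and Markov inequalities give
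$$
\E\int_0^t\|\1_{F_s}X_s^\La\|^2ds\le\big(\E\min(U,M)\big)^{1/2}(\E V)^{1/2}+4t|A|\,\frac{\E V}M.
$$
Recall that $\E V\le C_t\|Y_0\|^2$. Pass to the limit in $\La$, using Lemma \ref{lem:pure} and \eqref{FY}, and then let $M\to\infty$. Since $\|Y_0\|^2=\|X_0\|_1$, the proposition follows. \qed

\appendix

\section{Entropy bounds for piecewise smooth symbols}\label{app}

Estimates of the following kind are standard for pseudodifferential operators on $\R^d$, see Sobolev \cite{So}. We include a proof for the lattice.

\begin{lem}\label{lem:schatten}
Under Assumptions 2 and 3, for every $a\in(0,\frac12]$ and $L\ge2$, we have $S_a(A_L)\le CL^{d-1}\log L$.
\end{lem}

{\it Proof.} Let $A=A_L$, and for a compact operator $T$ put $\Theta(T)=\Tr(T^*T)^a$. Since $2a\le1$, the functional $\Theta$ is subadditive (the Rotfel'd--McCarthy inequality). We must bound $\Phi_{w_a}(\G)=\Theta(\1_{A^c}\G\1_A)$. Denote by $\mathrm{Op}(g)$ the convolution operator with symbol $g$.

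Cut $\hat\G$ smoothly into dyadic layers according to the distance from $\Sigma$, down to the distance $1/L$. Then cut each layer by a smooth partition of unity. By Assumption 3, this writes $\hat\G$ as a sum of pieces of two kinds.
\begin{enumerate}
\item There are $O(L^{d-1})$ uniformly bounded pieces, each supported in a cube of side $1/L$.
\item For each $\ell=2^j\le2L$ there are $O(\ell^{d-1})$ pieces $g$, each supported in a cube of side $1/\ell$ and satisfying $|\partial^\beta g|\le C_\beta\ell^{|\beta|}$.
\end{enumerate}
Below, $k_0$ is the centre of the cube that supports the piece $g$.

For a piece of the first kind, $\mathrm{Op}(g)\1_A$ becomes, after the Fourier transform, the operator with kernel $g(k)e^{-ik\cdot x}$, $x\in A$. Expand $e^{-i(k-k_0)\cdot x}$ in a Taylor series. The term with multi-index $\beta$ has rank at most $2$ and norm at most $C^{1+|\beta|}/\beta!$. So $\Theta(\mathrm{Op}(g)\1_A)\le C$, and these pieces contribute $O(L^{d-1})$.

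For a piece of the second kind, partition $\Z^d$ into cubes of side $\ell$. Take two of them, $Q$ and $Q'$, with corners $x_0$ and $y_0$, and put $u=y_0-x_0$. In the integral for the kernel of $\1_{Q'}\mathrm{Op}(g)\1_Q$, expand $e^{i(k-k_0)\cdot(y-y_0)}$ and $e^{-i(k-k_0)\cdot(x-x_0)}$. Integration by parts gives, for every $n$,
$$
\Big|\int g(k)(k-k_0)^\beta e^{ik\cdot u}dk\Big|\le C_n^{1+|\beta|}\,\ell^{-d-|\beta|}\,(1+|u|/\ell)^{-n}.
$$
Hence the term with multi-indices $\beta,\beta'$ has rank at most $2$ and norm at most
$$
\frac{C_n^{1+|\beta|+|\beta'|}}{\beta!\,\beta'!}\,(1+|u|/\ell)^{-n}.
$$
Taking $2an\ge d+2$, we obtain $\Theta(\1_{Q'}\mathrm{Op}(g)\1_Q)\le C(1+|u|/\ell)^{-d-2}$.

Now sum over the cubes $Q$ that meet $A$ and the cubes $Q'$ that meet $A^c$. This gives
$$
\Theta(\1_{A^c}\mathrm{Op}(g)\1_A)\le C(L/\ell)^{d-1}.
$$
So each scale $\ell$ contributes $O(L^{d-1})$, and there are $O(\log L)$ scales. \qed

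\end{document}
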